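\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\KK}{\mathcal K}
\newcommand{\sm}{\setminus}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ver}{\mathrm{ver}}

\title[Elephant eyes via the Schwarz Lemma]
{A priori bounds for elephant eyes\\ via the Schwarz Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Kahn--Lyubich {\it a priori} bounds for elephant
eye combinatorics. Harmonic measure and the Dirichlet Principle replace the
thin-thick decomposition and the Covering Lemma. The amplification factor we
obtain is linear in the period, and all constants are absolute.
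\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Most of what is known about local connectivity of the Mandelbrot set at
infinitely renormalizable parameters rests on {\it a priori} bounds, see
\cite{L,K,KL2,KL3,DL}. In \cite{KL4}, Kahn and Lyubich proved such bounds for
{\it elephant eyes}: primitive combinatorics in the $1/q$-limb with period
$p=q+b$, where $b$ is bounded and $q$ is not. Kahn, Kapiamba and Lyubich
\cite{KKL} then treated all parabolically bounded primitive combinatorics.
Both proofs use a uniform thin-thick decomposition, weighted arc diagrams, and
the Covering Lemma of \cite{KL1} or a variant of it. (That lemma has a new proof
by Drach \cite{Dr}.) The second proof also uses the Wave Lemma of \cite{DL}.

The main result of \cite{KL4} is the Amplification Theorem. Remove the cycle of
little Julia sets from the range of a pseudo-quadratic-like map. Let
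$\pi W_\loc$ be the length of the geodesic around the critical little Julia
set, and $\pi W^\ver$ the length of the geodesic around the whole cycle. The
theorem says that $W^\ver\ge\lambda W_\loc$ for any prescribed $\lambda$, once
$p$ and $W_\loc$ are big enough. Using none of the above tools, we prove that
\[
   W_\loc\le C\,(1+W^\ver/q)\qquad\text{whenever } q\ge C_0b^3,
\]
with absolute $C$ and $C_0$ (Theorem \ref{main}). This contains the
Amplification Theorem and lets $b$ grow with $q$. We do not treat the
combinatorics of \cite{KKL} with several little Julia sets in every sector.

The proof compares two estimates for the {\it excess} of a little Julia set,
the part of its weight that does not go to its two neighbors. One test function
shows that the total excess is at least of order $qW_\loc$ (\S\ref{pull}). On
the other hand, the inverse branches at the fixed points $\alpha$ and $\beta$
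lift to self-maps of the disk, each of which shifts a chain of boundary
intervals. The excess is controlled by logarithmic ratios of consecutive
intervals in these chains (\S\ref{dyn}). The ratios telescope, and their sum is
$O(q+W^\ver)$ (\S\ref{ampl}).

Several ideas are borrowed. The framework, and the principle that pulling back
destroys horizontal weight, are Kahn's \cite{K}. Concentration of weight on
short arcs, and pulling arcs off by means of a symmetric dividing line, come
from \cite{KL4}. Our weights of arcs are the terms of Basmajian's identity
\cite{B}. Spiders and the rule for lifting loops are standard \cite{HS,BN}.
Lemma \ref{three} is a version of the shortest interval argument from real
dynamics.

Throughout, $C$ stands for absolute constants that may change from line to line.

\section{Weights on bordered surfaces}

\subsection{Intervals on the circle}
Let $d$ be the hyperbolic distance in $\D$, of curvature $-1$. For an open
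interval $I\subset\T$, let $\omega(z,I)$ be its harmonic measure and
$|I|_z=2\pi\omega(z,I)$ its length as seen from $z$. Harnack's inequality reads
\begin{equation}\label{harnack}
   |I|_a\ge e^{-d(z,a)}|I|_z .
\end{equation}
The {\it weight} of a pair of disjoint intervals is the M\"obius invariant
\[
   w(I,J)=\frac1\pi\int_I\int_J\frac{|d\xi|\,|d\zeta|}{|\xi-\zeta|^2}.
\]
It is the flux of $\omega(\cdot,J)$ through $I$, that is, the integral over $I$
of the inward normal derivative. Let $\gamma_I$ be the geodesic with the same
endpoints as $I$. Putting $I=\mathbb R_+$ in the half-plane, one sees that
$\pi w(I,J)$ is the length of the orthogonal projection of $J$ to $\gamma_I$.
This length equals $2\log\coth(d(\gamma_I,\gamma_J)/2)$, so
\begin{equation}\label{dist}
   d(\gamma_I,\gamma_J)=\log\coth\frac{\pi w(I,J)}4
   \le\log\Big(1+\frac2{w(I,J)}\Big).
\end{equation}

\begin{lem}[L\"owner]\label{lowner}
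Let $G:\D\to\D$ be holomorphic and extend to a homeomorphism $I\to I'$. Then
$|I|_z\le|I'|_{Gz}$. If $G$ also extends to a homeomorphism $J\to J'$, with
$J'$ disjoint from $I'$, then $w(I,J)\le w(I',J')$.
\end{lem}

\begin{proof}
By the Maximum Principle, $\omega(z,I)\le\omega(Gz,I')$. Both sides vanish on
$J$, across which $G$ extends by reflection. Compare their fluxes through $J$.
\end{proof}

\begin{lem}\label{three}
Let $I_-,I,I_+$ be disjoint intervals, and let $Y$ be the interval between
$I_-$ and $I_+$ that does not contain $I$. Assume that
$|I_-|_a\ge|I|_a=e^\eta|I_+|_a$ for some $a\in\D$ and $\eta\ge0$. Then
\[
   \pi w(I,Y)\le2\log2+\eta .
\]
Moreover, either $\pi w(I,Y)\le2\log2$ or $w(I,I_+)\ge e^{-\eta}/30$.
\end{lem}

\begin{proof}
Normalize $a=0$, and let $h$ be the length of the gap between $I$ and $I_+$.
If $\xi\in I$ is at angular distances $x_\pm$ from the two ends of $Y$, then
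\[
   \int_Y\frac{|d\zeta|}{|\xi-\zeta|^2}
   =\frac12\cot\frac{x_-}2+\frac12\cot\frac{x_+}2\le\frac1{x_-}+\frac1{x_+}.
\]
Integration over $I$ gives
\[
   \pi w(I,Y)\le\log\Big(1+\frac{|I|}{|I_-|}\Big)
              +\log\Big(1+\frac{|I|}{h+|I_+|}\Big).
\]
This is at most $2\log2+\eta$, and at most $2\log2$ if $h\ge|I|$. If $h<|I|$,
then $|\xi-\zeta|\le3|I|$ on $I\times I_+$, so $\pi w(I,I_+)\ge|I_+|/(9|I|)$.
\end{proof}

\begin{lem}\label{view}
Let $I_1,I_2,I_3$ be disjoint intervals with $|I_j|_z\ge e^{-D}$, $D\ge0$.
Then for any $a\in\D$,
\[
   \min_j|I_j|_a\le Ce^{2D-d(z,a)} .
\]
\end{lem}

\begin{proof}
Normalize $z=0$ and $a\in[0,1)$. The interval of length $e^{-D}$ centered at
$1$ meets at most two of the $I_j$. On a remaining one,
$|\xi-a|\ge e^{-D}/4$. There the Poisson kernel $(1-a^2)/|\xi-a|^2$ is at most
$64e^{2D-d(0,a)}$.
\end{proof}

\subsection{Displacements}
For an automorphism $g$ of $\D$, let $\|g\|_z=d(z,gz)$. This is subadditive in
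$g$, and $\|g\|_a\le\|g\|_z+2d(z,a)$. If $g$ is hyperbolic with translation
length $\ell$, and $z$ is at distance $r$ from its axis, then
\begin{equation}\label{sinh}
   \sinh(\|g\|_z/2)=\cosh r\,\sinh(\ell/2).
\end{equation}
If $\ell\ge2$, this gives $r\le\|g\|_z/2$. By \eqref{harnack}, an interval $I$
bounded by the fixed points of $g$ then satisfies
\begin{equation}\label{size}
   |I|_z\ge e^{-\|g\|_z}.
\end{equation}

\begin{lem}\label{orbit}
Let $G:\D\to\D$ be holomorphic with a fixed point $a\in\D$. If
$d(z,Gz)\le M$ and $d(z,G^pz)\le M$, where $p\ge2$, then
$d(z,G^sz)\le3M+C\log p$ for $0\le s\le p$.
\end{lem}

\begin{proof}
Let $z_s=G^sz$ and $r_s=d(z_s,a)$. By the Schwarz Lemma, $r_s$ and
$d(z_s,z_{s+1})$ are non-increasing, so $r_0-M\le r_s\le r_0$ for $s\le p$.
Hence the Gromov product $(x|y)=\frac12(d(x,a)+d(y,a)-d(x,y))$ satisfies
$(z_s|z_{s+1})\ge r_0-3M/2$ for $s<p$. In the hyperbolic plane,
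$(x|y)\ge\min\{(x|u),(u|y)\}-C$. Repeated bisection of the sequence gives
$(z_0|z_s)\ge r_0-3M/2-C\log p$, and the assertion follows.
\end{proof}

\begin{lem}\label{cyclic}
Let $T=g_1\cdots g_p$ be hyperbolic with translation length $\ell$, and let
$\|g_k\|_z\le D$ for all $k$. Then some cyclic permutation $T'$ of this product
satisfies
\[
   \|T'\|_z\le\ell+2D+2\log(1+pD).
\]
\end{lem}

\begin{proof}
The broken geodesic through the points $g_1\cdots g_kz$ joins $z$ to $Tz$ and
has length at most $pD$. Its projection to the axis of $T$ has length at least
$\ell$. At distance $r$ from the axis, the projection contracts lengths by at
least $\cosh r$. So the path contains a point $y$ with $\cosh r\le pD/\ell$. By
\eqref{sinh}, $\sinh(\|T\|_y/2)\le pDe^{\ell/2}/2$, whence
$\|T\|_y\le\ell+2\log(1+pD)$. Take a vertex $gz$, $g=g_1\cdots g_k$, within
distance $D$ of $y$, and let $T'=g^{-1}Tg$.
\end{proof}

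\subsection{Conductances}
Let $X$ be a finitely connected plane domain with at least three boundary
components, none of them a point. Lift its ideal boundary to intervals of $\T$
by the universal covering $\D\to X$. The {\it local weight} $W(u)$ of a
boundary component $u$ is $1/\pi$ times the length of the geodesic homotopic to
$u$. Let an interval $I$ cover $u$, and let $t$ generate its stabilizer in the
deck group. The projection formula shows that
\begin{equation}\label{fund}
   w(I,Y)=W(u)\quad\text{for any fundamental interval $Y\subset\T\sm\bar I$ of $t$.}
\end{equation}
An {\it arc} $\delta$ from $u$ to $v\ne u$ is a homotopy class of paths joining
them. Such arcs correspond to $\langle t\rangle$-orbits of intervals $J$
covering $v$, and we let $w(\delta)=w(I,J)$.

Let $\omega_v$ be the harmonic measure of $v$ in $X$, and let $c(u,v)\ge0$ be
its flux through $u\ne v$. By Green's formula, $c$ is symmetric, and the
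harmonic function with constant boundary values $y=(y_v)$ has Dirichlet integral
\[
   Q_X(y)=\sum_{\{u,v\}}c(u,v)\,(y_u-y_v)^2 .
\]

\begin{lem}\label{cond}
We have $c(u,v)\ge\sum w(\delta)$, summed over the arcs from $u$ to $v$, and
$\sum_{v\ne u}c(u,v)\le W(u)$.
\end{lem}

\begin{proof}
The lift of $\omega_v$ is at least $\sum\omega(\cdot,J)$, summed over the
intervals covering $v$. The lift of $1-\omega_u$ is at most
$\omega(\cdot,\T\sm I)$. All these functions vanish on $I$. Compare their fluxes
through a fundamental interval $I^0\subset I$ of $t$, noting that
$\sum_kw(I^0,t^kJ)=w(I,J)$ and $w(I^0,\T\sm I)=W(u)$.
\end{proof}

\section{Elephant eye combinatorics}

\subsection{Description}
A {\it pseudo-quadratic-like} ($\psi$-ql) map $F=(f,i):U'\to U$ consists of a
holomorphic double branched covering $f$ and a holomorphic immersion $i$ between
conformal disks, together with full continua $K\subset U$ and $K'\subset U'$
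such that $f^{-1}(K)=i^{-1}(K)=K'$. Near $K'$ the map $i$ is an embedding, and
$f\circ i^{-1}$ is quadratic-like with filled Julia set $K$ \cite{K,KL2}. We
identify $K'$ with $K$. By the Straightening Theorem \cite{DH}, homotopy
questions about $F$ can be settled in the plane of a polynomial $z^2+c$. In this
section $f$ is that polynomial.

Let $f$ be renormalizable with period $p$. Its little Julia sets
$K_m=f^m(K_0)$, $m\in\mathbb Z/p\mathbb Z$, with $K_0\ni0$, are assumed pairwise
disjoint, as they are in \cite{KL4}. Let $\KK=\bigcup K_m$. It contains neither
the fixed points $\alpha$, $\beta$ nor $-\alpha$. The elephant eye conditions of
\cite{KL4} are as follows.

\smallskip\noindent
E1. The rotation number of $\alpha$ is $1/q$. Thus the rays $R_j$ of angles
$2^j/(2^q-1)$, $0\le j<q$, land at $\alpha$. Let $S_j$ be the sector between
$R_{j-1}$ and $R_j$, with indices mod $q$. For $1\le j<q$, both $S_j$ and
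$Z_j=-S_j$ are mapped univalently onto $S_{j+1}$. The sector $S_0$ is made up of
the $Z_j$ and the central domain $\Upsilon=f^{-1}(S_1)$.

\smallskip\noindent
E2. No little Julia set other than $K_0$ lies in $\Upsilon$.

\smallskip\noindent
E3. $p=q+b$ with $1\le b<q$.

\smallskip
From now on $q\ge C_0b^3$, where $C_0$ is a big absolute constant fixed at the
end of \S\ref{ampl}. We let
\[
   n=q-b-1 .
\]
We have $K_j\subset S_j$ for $1\le j<q$, while $K_q\subset S_0$ lies in some
$Z_j$ by E2. If $q\le m<p$ and $K_m\subset S_j\cup Z_j$, then the next $q-1-j$
little Julia sets differ from $K_0$. So $m+q-1-j<p$, which gives $j>n$. Hence
{\it for $1\le j\le n$, the sector $S_j$ contains no little Julia set but $K_j$.}

\subsection{The spider}
Since the renormalization is primitive, an external ray $L_1$ of period $p$
lands on $K_1$, see \cite{M}. Let $L_m=f^{m-1}(L_1)$. The {\it spider}
$\bigcup(K_m\cup L_m)$ is forward invariant, and its complement $\Delta$ is
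simply connected. The {\it dividing line}
\[
   f^{-1}(K_1\cup L_1)=L_0\cup K_0\cup(-L_0)\subset\Upsilon
\]
cuts the plane into two symmetric {\it sides}, $\Pi^+\ni\alpha$ and
$\Pi^-\ni-\alpha$. The sets $K_1,\dots,K_{q-1}$ lie in $\Pi^+$, and $K_q$ lies
in $\Pi^-$.

For $1\le j<n$, the {\it short arc} $\delta_j$ is the arc joining $K_j$ to
$K_{j+1}$ within $\Delta$.

\begin{lem}\label{off}
No lift of $\delta_j$ under $f^p$ joins two little Julia sets.
\end{lem}

\begin{proof}
Such a lift would join $K_j$ to $K_{j+1}$. Its image under $f^{q-1-j}$ would
join $K_{q-1}$ to $K_q$, and so would meet the dividing line. Then $\delta_j$
would meet the spider.
\end{proof}

\subsection{Lifting loops}
The group $\Gamma=\pi_1(\C\sm\KK,\alpha)$ is free on the loops $t_m$, where
$t_m$ crosses $L_m$ once, counterclockwise, and crosses no other $L_k$. Here
$gh$ means $g$ followed by $h$. The rays $L_1,\dots,L_n$ are consecutive, so the
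loop around all of $\KK$ is
\[
   T=t_1\cdots t_nE,
\]
where $E$ is the product of the other $2b+1$ generators in some order.

Lift a word in the $t_m$ under $f$, starting at $\alpha$, and record the
crossings of the lift with the spider. Since $f^{-1}(\Delta)\subset\Delta$, the
rule is this:
\begin{itemize}
\item a letter $t_1^{\pm1}$ changes the side, and contributes $t_0^{\pm1}$ or
nothing, according as the lift crosses $L_0$ or $-L_0$;
\item a letter $t_{m+1}^{\pm1}$ with $m\ne0$ keeps the side, and contributes
$t_m^{\pm1}$ if $K_m$ lies on the current side, and nothing otherwise.
\end{itemize}
Call a word {\it even} if it has an even number of letters $t_1^{\pm1}$. Even
words lift to loops, and this defines a homomorphism $\phi$ from the subgroup
of even words to $\Gamma$. For example, $\phi(t_{j+1})=t_j$ for $1\le j<q$.

\begin{lem}\label{subst}
There is an endomorphism $\sigma$ of $\Gamma$ with $\phi\circ\sigma=\mathrm{id}$
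such that $\sigma(t_j)=t_{j+1}$ for $1\le j<q$, and for $1\le m\le p$ the element
$\sigma^{p+1-m}(t_m)$ is a word of length at most $2b+2$ in $t_1,\dots,t_{b+1}$.
\end{lem}

\begin{proof}
Choose $\varepsilon=\pm1$ so that the lift of $t_1^\varepsilon$ from $\alpha$
crosses $-L_0$. Let
\[
   \sigma(t_0)=t_1^2,\qquad
   \sigma(t_m)=t_{m+1}\ \text{ if }K_m\subset\Pi^+,\qquad
   \sigma(t_m)=t_1^\varepsilon t_{m+1}t_1^{-\varepsilon}\ \text{ if }K_m\subset\Pi^-.
\]
The lifting rule gives $\phi\circ\sigma=\mathrm{id}$. On the way from $t_m$ to
$t_p=t_0$, a conjugating letter can appear only at the indices $q,\dots,p-1$.
Each such letter is afterwards shifted at most $b$ times. So
$\sigma^{p+1-m}(t_m)=gt_1^2g^{-1}$, where $g$ is a word of length at most $b$ in
$t_2,\dots,t_{b+1}$.
\end{proof}

\begin{lem}\label{outer}
Let $T'$ be a cyclic permutation of the word $T$. Then either $T'$ or
$\phi(t_1T'T't_1)$ has the form $E_1\,t_1\cdots t_{n-1}\,E_2$, where $E_1$ and
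$E_2$ are words of length at most $2b+3$.
\end{lem}

\begin{proof}
If the permutation does not cut the block $t_1\cdots t_n$, then $T'$ has this
form. Otherwise $T'=t_{m+1}\cdots t_nE\,t_1\cdots t_m$ with $1\le m<n$, and
\[
   t_1T'T't_1=t_1\,(t_{m+1}\cdots t_n)\,E\,t_1\,(t_2\cdots t_n)\,E\,t_1\,
              (t_2\cdots t_m)\,t_1 .
\]
The first and third brackets are read on the side $\Pi^-$ and contribute
nothing. The second is read on $\Pi^+$ and contributes $t_1\cdots t_{n-1}$.
\end{proof}

\section{Dynamical weights}\label{dyn}

\subsection{Local weights}
We return to the $\psi$-ql map $F$. Let $\KK^k=f^{-k}(\KK)\subset K$, and call
its components {\it islands}. Let $X^k=U\sm\KK^k$, with local weights $W^k$, and
let $X=X^0$. As in \cite{KL4}, set
\[
   W_m=W^0(K_m),\qquad W_\loc=W_0,\qquad W^\ver=W^0(\partial U).
\]
The map $f:U'\sm\KK^{k+1}\to X^k$ is a covering. The map
$i:U'\sm\KK^{k+1}\to X^{k+1}$ is a holomorphic homotopy equivalence, conformal
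near each island. So Lemma \ref{lowner} and the Schwarz Lemma give two rules:

\smallskip\noindent
T1. If $\delta$ is an arc of $X^k$ joining two different islands, then its lifts
are distinct arcs of $X^{k+1}$, each of weight at least $w(\delta)$.

\smallskip\noindent
T2. $W^{k+1}(v)\le\deg(f|v)\cdot W^k(f(v))$ for each island $v$ of $\KK^{k+1}$.

\smallskip
Also $W_m\le W^1(K_m)$, since $X^1\subset X$. Together with T2, this gives the
familiar comparison (cf.\ \cite{McM})
\begin{equation}\label{comp}
   W_1\le W_2\le\dots\le W_{p-1}\le W_0\le2W_1 .
\end{equation}

\subsection{Two chains of intervals}
Fix a universal covering $(\D,\tilde\alpha)\to(X,\alpha)$, with deck group
$\Gamma$. The lift of $\Delta$ containing $\tilde\alpha$ is adjacent to exactly
one interval $I_m$ covering $K_m$. This interval is stabilized by $t_m$, whose
translation length is $\pi W_m$. Let
\[
   w_j=w(I_j,I_{j+1})=w(\delta_j),\qquad 1\le j<n .
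\]

Lift the covering $\D\to X$ through $f$ to a covering $\D\to U'\sm\KK^1$ that
sends $\tilde\alpha$ to $\alpha$. Compose it with $i$, and lift the result to
$\D$. We obtain a holomorphic map $A:\D\to\D$ with
\[
   A\tilde\alpha=\tilde\alpha,\qquad A\circ g=\phi(g)\circ A\quad\text{for even }g .
\]
By the Schwarz Lemma, for all $y\in\D$,
\begin{equation}\label{contr}
   \|\phi(g)\|_{Ay}\le\|g\|_y\ \ (g\text{ even}),\qquad
   \|g\|_{A^sy}\le\|\sigma^s(g)\|_y\ \ (g\in\Gamma).
\end{equation}
For $1\le j<q$, a path in $\Delta$ from $\alpha$ to $K_{j+1}$ lifts to a path in
$\Delta$ from $\alpha$ to $K_j$. So $A$ extends to homeomorphisms
$I_{j+1}\to I_j$. In particular, $w_1\ge w_2\ge\dots\ge w_{n-1}$.

The second chain runs along the outer side of the little Julia sets. Let
\[
   B=t_1^{-1}A,\qquad J_1=I_1,\qquad J_j=t_2\cdots t_jI_j\quad(2\le j\le n).
\]
Since $\phi(t_2\cdots t_{j+1})=t_1\cdots t_j$, the map $B$ extends to
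homeomorphisms $J_{j+1}\to J_j$.

The map $B$ also has a fixed point in $\D$. For $k=0,1$, let $\nu_k$ be the path
that leaves $\alpha$ along $R_k$, follows an equipotential clockwise to the
$0$-ray, and follows that ray to $\beta$. Up to homotopy, $\nu_0$ is the
$f$-lift of $\nu_1$, and $\nu_0=t_1\nu_1$. Let $\tilde\beta\in\D$ be the end of
the lift of $\nu_1$ from $\tilde\alpha$. Then $A\tilde\beta=t_1\tilde\beta$, so
$B\tilde\beta=\tilde\beta$.

By Lemma \ref{lowner}, the sequences $|I_j|_{\tilde\alpha}$ and
$|J_j|_{\tilde\beta}$, $1\le j\le n$, are non-increasing. Hence both terms of
\[
   \eta_j=\log\frac{|I_j|_{\tilde\alpha}}{|I_{j+1}|_{\tilde\alpha}}
         +\log\frac{|J_j|_{\tilde\beta}}{|J_{j+1}|_{\tilde\beta}}
\]
are non-negative. Let $\Sigma=\{3,\dots,n-2\}$ and $N=\#\Sigma$. For big $C_0$
we have $N\ge\max\{120,q/2\}$. Set
\begin{equation}\label{Lambda}
   \Lambda=\sum_{j\in\Sigma}\eta_j
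   =\log\frac{|I_3|_{\tilde\alpha}}{|I_{n-1}|_{\tilde\alpha}}
   +\log\frac{|J_3|_{\tilde\beta}}{|J_{n-1}|_{\tilde\beta}} .
\end{equation}

\subsection{Excess}
For $j\in\Sigma$, the {\it excess} of $K_j$ is
\[
   e_j=W_j-w_{j-1}-w_j .
\]
It is non-negative by Lemma \ref{cond}.

\begin{lem}\label{excess}
We have $e_j\le1+\eta_j$. If $W_j\ge3$, then also $w_{j-1}\ge e^{-\eta_j}/30$.
\end{lem}

\begin{proof}
In $\T\sm\bar I_j$, let $Y^+$ be the interval between $I_{j-1}$ and $I_{j+1}$,
and $Y^-$ the interval between $I_{j-1}$ and $t_jI_{j+1}$. The closure of
$Y^+\cup I_{j-1}\cup Y^-$ is connected and touches both $I_{j+1}$ and
$t_jI_{j+1}$. Together with $I_{j+1}$, it therefore covers a fundamental
interval of $t_j$. By \eqref{fund},
\[
   e_j\le w(I_j,Y^+)+w(I_j,Y^-).
\]
The deck transformation $t_2\cdots t_{j-1}$ takes $(I_{j-1},I_j,t_jI_{j+1})$ to
$(J_{j-1},J_j,J_{j+1})$. So Lemma \ref{three} applies to the first term with the
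viewpoint $\tilde\alpha$, and to the second with the viewpoint $\tilde\beta$. It
gives $\pi e_j\le4\log2+\eta_j$, which implies the first assertion.

Since $w(J_j,J_{j+1})=w_j$, the same lemma shows that either
$w_j\ge e^{-\eta_j}/30$ or $e_j\le1$. In the latter case $w_{j-1}+w_j\ge2$ when
$W_j\ge3$. As $w_{j-1}\ge w_j$, the second assertion holds in both cases.
\end{proof}

\section{Pull-off argument}\label{pull}

We now show that the short arcs cannot carry almost all of the weight.

\begin{prop}\label{lower}
$\displaystyle NW_0\le150\sum_{j\in\Sigma}e_j$.
\end{prop}

\begin{proof}
All sums over $j$ below run over $\Sigma$. The orbit of an island of $\KK^p$
passes through $K_0$ at most once in $p$ steps. So $f^p$ has degree at most $2$
on each island, and degree $2$ on each $K_j$. By T2 and \eqref{comp},
\begin{equation}\label{up}
   W^p(K_j)\le2W_j,\qquad W^p(v)\le2W_0\quad\text{for every island }v .
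\end{equation}
For $j\in\Sigma$, two lifts of $\delta_{j-1}$ and two lifts of $\delta_j$ under
$f^p$ begin on $K_j$. By T1, their total weight in $X^p$ is at least
$2(w_{j-1}+w_j)=2(W_j-e_j)$. Call the islands on which they end the
{\it companions} of $K_j$. By Lemma \ref{off}, no companion is a little Julia
set.

Let $\tau=1/15$. Define boundary values $y$ on $X^p$ by
\[
   y=(-1)^j\ \text{ on }K_j,\qquad
   y=(-1)^j\tau\ \text{ on the companions of }K_j\qquad(j\in\Sigma),
\]
and $y=0$ on all other islands and on $\partial U$. This is consistent: $f^p$
maps a companion of $K_j$ to $K_{j\pm1}$, so the companion determines the parity
of $j$.

Extend the harmonic function with these values by constants over the islands of
$\KK^p\sm\KK$. The Dirichlet Principle on $X$ gives $Q_X(y)\le Q_{X^p}(y)$, where
on the left $y$ is restricted to $\partial X$. By Lemma \ref{cond},
\[
   Q_X(y)\ge4(w_3+\dots+w_{n-3})\ge2\sum(W_j-e_j)-4W_0 .
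\]
On $X^p$ we use the identity $(y_u-y_v)^2=2y_u^2+2y_v^2-(y_u+y_v)^2$. Among the
negative terms, we keep those in which $u$ is some $K_j$ and $v$ is its
companion. There are at most $4N$ companions, so Lemma \ref{cond}, \eqref{up}
and $W_0\le2W_j$ give
\begin{align*}
   Q_{X^p}(y)&\le2\sum_uy_u^2\,W^p(u)-2(1+\tau)^2\sum(W_j-e_j)\\
   &\le(4+32\tau^2)\sum W_j-2(1+\tau)^2\sum(W_j-e_j).
\end{align*}
Comparing the two bounds, we get
\[
   (4\tau-30\tau^2)\sum W_j\le5\sum e_j+4W_0 .
\]
The left side is $\frac2{15}\sum W_j\ge NW_0/15$. Since $N\ge120$, we have
$4W_0\le NW_0/30$, and the assertion follows.
\end{proof}

Together with Lemma \ref{excess}, this gives
\begin{equation}\label{WL}
   W_0\le C(1+\Lambda/q).
\end{equation}

\section{Amplification Theorem}\label{ampl}

\subsection{Statement}

\begin{thm}\label{main}
There are absolute constants $C_0$ and $C$ such that every $\psi$-ql map with
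elephant eye combinatorics and $q\ge C_0b^3$ satisfies
\[
   W_\loc\le C\,(1+W^\ver/q).
\]
In particular, let $\bar b$ and $\lambda>1$ be given. Then
$W^\ver\ge\lambda W_\loc$ whenever $b\le\bar b$, $W_\loc\ge2C$ and
$p\ge\bar b+\max\{C_0\bar b^3,\,2C\lambda\}$.
\end{thm}

The second assertion is the Amplification Theorem of \cite{KL4}. It follows from
the first, which gives $W^\ver\ge qW_\loc/(2C)$ when $W_\loc\ge2C$.

To prove the first, we may assume that $W_0\ge6$. Then all $W_m\ge3$, so
\eqref{size} applies to every $t_m$. In view of \eqref{WL}, our task is to bound
$\Lambda$. We do so by finding one point from which the first and last intervals
of both chains are not too small.

\subsection{Confinement}
Let $\gamma_j=\gamma_{I_j}$ be the axis of $t_j$. Let $z$ be the point of
$\gamma_1$ closest to $\gamma_2$, and let
\[
   H=\max_{1\le j\le b+3}\|t_j\|_z\ \ge1 .
\]

\begin{lem}\label{local}
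$H\le Cb\,(1+\Lambda/q)$.
\end{lem}

\begin{proof}
Some $k\in\Sigma$ with $k\ge n/2\ge b+3$ has $\eta_k\le C\Lambda/q$. By Lemma
\ref{excess}, $w_j\ge w_{k-1}\ge e^{-\eta_k}/30$ for $j\le b+2$. For these $j$,
\eqref{dist} gives $d(\gamma_j,\gamma_{j+1})\le C(1+\Lambda/q)$.

The lifts of $L_j$ that begin on $I_j$ cut $\D$ into strips shifted by $t_j$,
and our lift of $\Delta$ lies in one strip. So $I_{j-1}$ and $I_{j+1}$ lie in one
fundamental interval of $t_j$. The feet on $\gamma_j$ of the common
perpendiculars to $\gamma_{j\pm1}$ are therefore at most $\pi W_j$ apart.

Moving alternately along perpendiculars and axes, and using \eqref{WL}, we get
$d(z,\gamma_j)\le Cb(1+\Lambda/q)$ for $j\le b+3$. Finally,
$\|t_j\|_z\le\pi W_j+2d(z,\gamma_j)$.
\end{proof}

\begin{lem}\label{global}
There is a number $D$, with $\log q\le D\le C(bH+\log q)$, such that
$d(z,Az)\le D$ and $\|t_m\|_z\le D$ for all $m$.
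\end{lem}

\begin{proof}
Let $M=(2b+2)H$. For $j=1,2,3$ we have $\sigma(t_j)=t_{j+1}$, and by Lemma
\ref{subst}, $\sigma^p(t_j)$ is a word of length at most $2b+2$ in
$t_1,\dots,t_{b+3}$. By \eqref{contr}, each of $t_1,t_2,t_3$ moves each of the
points $z$, $Az$, $A^pz$ by at most $M$. By \eqref{size}, the intervals
$I_1,I_2,I_3$ have length at least $e^{-M}$ as seen from all three points. Lemma
\ref{view} then shows that $Az$ and $A^pz$ lie within $3M+C$ of $z$. By Lemma
\ref{orbit},
\[
   d(z,A^sz)\le C(M+\log q),\qquad0\le s\le p .
\]
Given $1\le m\le p$, take $s=p+1-m$. Lemma \ref{subst} and \eqref{contr} give
$\|t_m\|_{A^sz}\le M$, so $\|t_m\|_z\le M+2d(z,A^sz)$.
\end{proof}

The vertical weight enters only in the next lemma.

\begin{lem}\label{long}
$\|t_1\cdots t_{n-1}\|_z\le C(W^\ver+bD)$.
\end{lem}

\begin{proof}
The translation length of $T$ is $\pi W^\ver$. By Lemmas \ref{cyclic} and
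\ref{global}, some cyclic permutation $T'$ of $T$ has
$\|T'\|_z\le\pi W^\ver+CD$. By \eqref{contr},
\[
   \|\phi(t_1T'T't_1)\|_z\le\|t_1T'T't_1\|_z+2d(z,Az)\le2\pi W^\ver+CD .
\]
Apply Lemma \ref{outer}, noting that $\|E_1\|_z,\|E_2\|_z\le(2b+3)D$.
\end{proof}

\subsection{Proof of the Amplification Theorem}
Let $j\in\{1,2,3,n-1\}$. By Lemma \ref{global} and \eqref{size},
$|I_j|_z\ge e^{-D}$. By Lemmas \ref{global} and \ref{long},
$\|t_2\cdots t_j\|_z\le C(W^\ver+bD)$. So \eqref{harnack} gives
\[
   |I_j|_z\ge e^{-D'}\quad\text{and}\quad|J_j|_z\ge e^{-D'},
   \qquad\text{where }D'=C(W^\ver+bD).
\]
As seen from $\tilde\alpha$, the interval $I_3$ is the shortest of
$I_1,I_2,I_3$. Hence Lemma \ref{view} and \eqref{harnack} give
\[
   |I_3|_{\tilde\alpha}\le Ce^{2D'-d(z,\tilde\alpha)},\qquad
   |I_{n-1}|_{\tilde\alpha}\ge e^{-D'-d(z,\tilde\alpha)} .
\]
The same holds for $J_3$ and $J_{n-1}$ as seen from $\tilde\beta$. By
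\eqref{Lambda}, $\Lambda\le6D'+C$. Now substitute the bounds of Lemmas
\ref{global} and \ref{local}, and use $b^3\le q$:
\[
   \Lambda\le C\,(W^\ver+b^2H+b\log q)\le C\,(W^\ver+q)+C\,\frac{b^3}q\,\Lambda .
\]
None of the constants depends on $C_0$. Choose $C_0$ so big that the last
coefficient of $\Lambda$ is at most $1/2$. Then $\Lambda\le C(W^\ver+q)$, and
\eqref{WL} completes the proof. \qed

\section{A priori bounds}

The passage from amplification to {\it a priori} bounds is standard. The
{\it width} of a $\psi$-ql map is $W(F)=1/\operatorname{mod}(U\sm K)$. Since
$U\sm K\subset X$, we have $W^\ver\le W(F)$. We quote three facts.

\smallskip\noindent
(a) A primitively renormalizable $\psi$-ql map $F$ has a canonical $\psi$-ql
renormalization $RF$, and $W(RF)=W_\loc$ \cite[\S7]{K}.

\smallskip\noindent
(b) A $\psi$-ql map of width at most $M$ has a quadratic-like restriction of
modulus at least $\mu(M)>0$ \cite[Theorem 7.3]{K}.

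\smallskip\noindent
(c) Let $\mathcal C$ be a family of primitive types. Suppose that for each
$\lambda$, and all but finitely many types in $\mathcal C$, we have
$W(F)\ge\lambda W(RF)$ once $W(RF)$ exceeds a threshold depending only on
$\mathcal C$ and $\lambda$. Then $\mathcal C$ has beau bounds
\cite[Lemma A]{KKL}.

\smallskip
Here {\it beau} means that all sufficiently deep renormalizations have modulus
bounded below by a constant depending only on the family. Fact (c) rests on
Kahn's theorem for bounded combinatorics. We use it only to add finitely many
types with small $q$.

\begin{cor}
{\rm(i)} There is an absolute $C_1$ such that the elephant eye types with
$q\ge C_1b^3$ have beau bounds.

{\rm(ii)} For every $\bar b$, the elephant eye types with $b\le\bar b$ have beau
bounds.
\end{cor}

\begin{proof}
Take $C_0$ and $C$ from Theorem \ref{main}, and let $C_1=\max\{C_0,2C\}$. For the
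types in (i), that theorem and (a) give $W(RF)\le C+W(F)/2$. Hence
$W(R^kF)\le2C+2^{-k}W(F)$, and (b) applies. For (ii), only finitely many types
have period below a given bound, so the second assertion of Theorem \ref{main}
is the hypothesis of (c).
\end{proof}

The consequences for local connectivity are discussed in the last section of
\cite{KL4}, and MLC for bounded $b$ is proved in \cite{KKL}. Those deductions
take the bounds as input, and we do not repeat them.

\end{document}
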